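\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amssymb, mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand\xb{\mathbf{x}}
\newcommand\yb{\mathbf{y}}
\newcommand\sv{\mathbf{s}}
\newcommand\ub{\mathbf{u}}
\newcommand\ddd{\,\mathrm{d}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\afr{\mathfrak{a}}
\newcommand\cfr{\mathfrak{c}}
\newcommand\dfr{\mathfrak{d}}
\newcommand\efr{\mathfrak{e}}
\newcommand\ffr{\mathfrak{f}}
\newcommand\kfr{\mathfrak{k}}
\newcommand\lfr{\mathfrak{l}}
\newcommand\mfr{\mathfrak{m}}
\newcommand\nfr{\mathfrak{n}}
\newcommand\pfr{\mathfrak{p}}
\newcommand\kfrb{\underline{\mathfrak{k}}}
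\newcommand\mfrb{\underline{\mathfrak{m}}}
\newcommand\Xfr{\mathfrak{X}}
\newcommand\Ufr{\mathfrak{U}}
\newcommand\N{\mathfrak{N}}
\newcommand\Ps{\mathscr{P}}
\newcommand\Es{\mathscr{E}}
\newcommand\OK{\mathcal{O}_K}
\newcommand\IK{\mathscr{I}_K}
\newcommand\sums[1]{\sum_{\substack{#1}}}
\newcommand\ints[1]{\int_{\substack{#1}}}
\newcommand\br[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Integral points on quintic del Pezzo surfaces via two fibrations]
{Integral points on quintic del Pezzo surfaces\\ over number fields via two fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short, self-contained proof of Bernert and Derenthal's asymptotic formula for integral points on the complement of a line in a split smooth quintic del Pezzo surface over a number field. The proof replaces universal torsors by two conic fibrations, and it yields the sharper error term that they expected.
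\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The growth of the number of rational points on a Fano variety, ordered by anticanonical height, is the subject of Manin's conjecture \cite{FMT89}. For the split smooth quintic del Pezzo surface, it is a theorem of de la Bret\`eche \cite{Bre02} over $\QQ$ and of Bernert and Derenthal \cite{BD24} over every number field; both proofs take place on universal torsors. Following an idea of Salberger, Browning \cite{Bro22} found a proof over $\QQ$ by conic bundles, which also enter the work of Heath-Brown and Loughran \cite{HBL25} on nonsplit surfaces.

A general setting for the corresponding question about integral points is due to Chambert-Loir and Tschinkel \cite{CLT10}; see \cite{DW24,BDOW26} for some recent work. For the quintic surface with one line removed, Bernert and Derenthal \cite{BD25} obtained an asymptotic formula over all number fields, which has since been applied to equidistribution \cite{BDW26}. Their proof, the only one known to us, adapts the machinery of \cite{BD24}. In this article, we prove their theorem directly.

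Let $K$ be a number field with ring of integers $\OK$. Let $\pi\colon\Xfr\to\PP^2_{\OK}$ be the blow-up with center
\[
  p_1=(1:0:0),\quad p_2=(0:1:0),\quad p_3=(0:0:1),\quad p_4=(1:1:1),
\]
and let $X$ be its generic fiber. Removing the four exceptional curves and the strict transforms $A_{ij}$ of the lines $p_ip_j$ from $X$ leaves an open subset $V$. The boundary is $A_{12}$, and $\Ufr\subset\Xfr$ denotes the complement of its closure.

\subsection{Heights}

We allow the same log-anticanonical heights as \cite{BD25}. Fix a finite set $\Ps\subset\OK[Y_1,Y_2,Y_3]$ that spans the $K$-vector space of quadratic forms with zeros at $p_3$ and $p_4$. We require the equality of fractional ideals
\begin{equation}\label{eq:gcd}
  \gcd_{P\in\Ps}P(y_1,y_2,y_3)=\gcd(y_1,y_2)\gcd(y_1-y_2,y_1-y_3)
\end{equation}
whenever $(y_1:y_2:y_3)\in\PP^2(K)\setminus\{p_1,\dots,p_4\}$. The height $H$ of the point of $V(K)$ above $(y_1:y_2:y_3)$ is
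\[
  \prod_v\max_{P\in\Ps}|P(y_1,y_2,y_3)|_v,
\]
where $v$ runs through all places of $K$.

\subsection{The main result}

Let $N_{\Ufr,V,H}(B)$ be the number of points in $\Ufr(\OK)\cap V(K)$ of height at most $B$. We write $q$ for the rank of $\OK^\times$, $\Delta_K$ for the discriminant, and $\rho_K$ for the residue of $\zeta_K$ at $1$.

\begin{theorem*}
  For $B\ge3$, we have
  \[
    N_{\Ufr,V,H}(B)=c_{X,H}B(\log B)^{4+q}+O\bigl(B(\log B)^{3+q}\log\log B\bigr),
  \]
  where
  \[
    c_{X,H}=\alpha(X)\frac{\rho_K^4}{|\Delta_K|}\prod_v\omega_{H,v}(X)
  \]
  and
  \begin{align*}
    \alpha(X)&=\frac1{2\cdot q!}\ints{t_1,\dots,t_4\ge0\\2t_i+2t_j-t_3-t_4\le1\ (i\ne j)}
      \left(\frac{1-2t_1-2t_2+t_3+t_4}{2}\right)^q\ddd t_1\cdots\ddd t_4,\\
    \omega_{H,v}(X)&=\vol\Bigl\{\yb\in K_v^2:\max_{P\in\Ps}|P(y_1,y_2,0)|_v\le1\Bigr\}\cdot
      \begin{cases}2&\text{for real $v$,}\\8&\text{for complex $v$,}\end{cases}\\
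    \omega_{H,\pfr}(X)&=\left(1-\frac1{\N\pfr}\right)^4\left(1+\frac4{\N\pfr}\right)
      \quad\text{for prime ideals $\pfr$.}
  \end{align*}
\end{theorem*}

With the error term $O(B(\log B)^{4+q}/\log\log B)$, this is the main theorem of \cite{BD25}. The error term above is stated as an expectation in \cite[\S1.2]{BD25}. For the comparison of $c_{X,H}$ with the conjectured constant, see \cite[\S5]{BD25}.

\subsection{Overview of the proof}

In Section~\ref{sec:passage}, we project from $p_3$ and from $p_4$. A point of $V(K)$ becomes a pair $(x,y)$ of points of $\PP^1(K)$, and its height is comparable to the product of their heights $h(x)$ and $h(y)$. Over $\QQ$, in coprime coordinates, it is integral precisely if
\[
  x_1y_2-x_2y_1\quad\text{divides}\quad x_1x_2(x_1-x_2).
\]
This condition turns out to be symmetric, so we may assume $h(x)\ll B^{1/2}$.

In Section~\ref{sec:fibers}, we fix $x$ and count $y$. In a suitable affine coordinate, $y$ runs through the elements of a fractional ideal in a hyperbolic region, whose volume accounts for the factor $(\log B)^q$.

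What remains is a sum over the divisors of the three linear forms $x_1$, $x_2$, $x_1-x_2$, which we evaluate in Section~\ref{sec:divisor}. We again use an affine coordinate, and we fix its denominator, which corresponds to the third form. For each of the other two forms, we fix the smaller of two complementary divisors. The sum over $x$ is then a Riemann sum for one fixed integral, which is the archimedean density. Section~\ref{sec:main} combines the two counts.

The simplification comes from counting elements of $K$ rather than orbits of tuples. Neither ideal classes nor units appear. Thus we need no twisted torsors, fundamental domains or o-minimal structures, and no symmetry conditions have to be imposed and removed again. Besides elementary ideal theory, we use only the two classical facts recalled in Section~\ref{sec:notation}.

Several of the ideas have a history. The translation between integrality on a blow-up and divisibility appears in \cite{CZ10}. Summing over the fibers of conic bundles leads to divisor sums in \cite{BB11,FLS18,Bro22}. As in \cite{HBL25}, we split a product of two heights at $B^{1/2}$ and discard a logarithmic range around this point. Passing to complementary divisors is Dirichlet's hyperbola method; for binary forms, see \cite{Dan99}, \cite{Bro11} (three linear forms over $\QQ$) and \cite{FS16} (number fields). Cutting a hyperbolic region into pieces that are rescaled diagonally is also a known device; compare \cite{Wid16}. No result from these papers is used below.

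\subsection{Notation and conventions}\label{sec:notation}

Implied constants depend at most on $K$ and $\Ps$, and on implied constants in the hypotheses. The same applies to $C$, a sufficiently large constant that may change from one proof to the next.

Let $d=[K:\QQ]=r_1+2r_2$, so that $K$ has $r_1+r_2=q+1$ archimedean places. For such a place, $|\cdot|$ is the Euclidean norm on $K_v$ or $K_v^2$, and $|\cdot|_v=|\cdot|^{d_v}$ with $d_v=[K_v:\RR]$. For $\xi\in K_\infty=\prod_{v\mid\infty}K_v$, let $N(\xi)=\prod_{v\mid\infty}|\xi_v|_v$. Lebesgue measure is denoted by $\vol$. On $K_\infty$, we use $\nu=2^{r_2}|\Delta_K|^{-1/2}\vol$, for which a fractional ideal $\afr$ has covolume equal to its norm $\N\afr$. Put
\[
  \kappa=\frac{2^{r_1}(2\pi)^{r_2}}{|\Delta_K|^{1/2}},\qquad
  \br s=1+|s|,\qquad
  \Psi(s)=\begin{cases}s^q/q!,&s\ge0,\\0,&s<0.\end{cases}
\]
On the set $\IK$ of nonzero ideals of $\OK$, we have the M\"obius function $\mu$, the divisor function $\tau$, and
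\[
  \theta_\pm(\afr)=\prod_{\pfr\mid\afr}\left(1\pm\frac1{\N\pfr}\right)\le\tau(\afr).
\]

The first classical fact is that every lattice in $\RR^d$ has a basis whose lengths have product $\ll_d$ its covolume \cite[Chapter~VIII]{Cas59}. The second is that there are $\rho_KT+O(T^{1-1/d})$ ideals in $\IK$ of norm at most $T$, for $T\ge1$ \cite[Chapter~VI, \S3]{Lan94}. By partial summation, it gives
\begin{equation}\label{eq:ideals}
  \sum_{\log\N\afr\in I}\frac1{\N\afr}=\rho_K\vol(I)+O(1)
\end{equation}
for every bounded interval $I\subset\RR_{\ge0}$. Since $\tau(\afr)^k$ is at most the number of ordered factorizations of $\afr$ into $2^k$ ideals, we deduce
\begin{equation}\label{eq:tau}
  \sum_{\N\afr\le T}\frac{\tau(\afr)^k}{\N\afr}\ll_k(\log T)^{2^k}\qquad(T\ge3,\ k\in\ZZ_{>0}).
\end{equation}

\section{Passage to pairs of points}\label{sec:passage}

The goal of this section is Proposition~\ref{prop:param}, which restates the counting problem on $\PP^1\times\PP^1$. Its two ingredients, concerning integrality and heights, are supplied after the statement.

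\subsection{Parameterization}

We write $\xb,\yb\in K^2$ for representatives of $x,y\in\PP^1(K)$, and $\cfr(\xb)=x_1\OK+x_2\OK$. For $x\ne y$, the ideal
\[
  \dfr(x,y)=\det(\xb,\yb)\,\cfr(\xb)^{-1}\cfr(\yb)^{-1}\in\IK
\]
does not depend on the representatives. Let $M$ be the complement in $\PP^1(K)$ of $x^{(1)}=(0:1)$, $x^{(2)}=(1:0)$ and $x^{(3)}=(1:1)$. For $x\in M$, put
\[
  \lfr_i(x)=\dfr(x^{(i)},x),\qquad
  \ffr(x)=\lfr_1(x)\lfr_2(x)\lfr_3(x)=x_1x_2(x_1-x_2)\,\cfr(\xb)^{-3}.
\]
The $\lfr_i(x)$ are pairwise coprime because any two of $x_1,x_2,x_1-x_2$ generate $\cfr(\xb)$.

The four products $Y_i(Y_j-Y_3)$ with $i,j\in\{1,2\}$ are a basis of the span of $\Ps$. Hence
\[
  P(Y_1,Y_2,Y_3)=\beta_P\bigl((Y_1,Y_2),(Y_1-Y_3,Y_2-Y_3)\bigr)\qquad(P\in\Ps)
\]
for bilinear forms $\beta_P$ that span the space of all bilinear forms on $K^2$. Consequently, for $v\mid\infty$ and $\xb,\yb\in K_v^2$,
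\begin{equation}\label{eq:norm}
  \|\xb,\yb\|_v:=\max_{P\in\Ps}|\beta_P(\xb,\yb)|\asymp|\xb|\,|\yb|\ge|\det(\xb,\yb)|.
\end{equation}
For arbitrary $x,y\in\PP^1(K)$, define
\[
  H(x,y)=\frac{\prod_{v\mid\infty}\|\xb,\yb\|_v^{d_v}}{\N(\cfr(\xb)\cfr(\yb))},\qquad h(x)=H(x,x)^{1/2}.
\]
By \eqref{eq:norm}, $h$ is comparable to the usual height on $\PP^1(K)$, and
\begin{equation}\label{eq:heights}
  h(x)\gg1,\qquad H(x,y)\asymp h(x)h(y),\qquad\N\lfr_i(x)\ll h(x).
\end{equation}

\begin{prop}\label{prop:param}
  We have
  \[
    N_{\Ufr,V,H}(B)=|\{(x,y)\in M^2: x\ne y,\ \dfr(x,y)\mid\ffr(x),\ H(x,y)\le B\}|.
  \]
  For distinct $x,y\in M$, the ideal $\dfr(x,y)$ divides $\ffr(x)$ if and only if it divides $\ffr(y)$.
\end{prop}

\begin{proof}
  Via $\pi$, the set $V(K)$ consists of the points $a=(a_1:a_2:1)$ with distinct $a_1,a_2\in K\setminus\{0,1\}$. The vectors
  \begin{equation}\label{eq:xy}
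    \xb=(a_1,a_2),\qquad\yb=(a_1-1,a_2-1)
  \end{equation}
  have determinant $a_2-a_1$ and represent distinct points of $M$. Conversely, for distinct $x,y\in M$, the affine lines through $(0,0)$ and $(1,1)$ with directions $x$ and $y$ meet in exactly one point, which is of this kind. So $a\mapsto(x,y)$ is a bijection, and it remains to apply Lemmas~\ref{lem:integral} and~\ref{lem:height}.
\end{proof}

\subsection{Integrality and heights}

Let $a\in V(K)$, and let $\xb,\yb$ be as in \eqref{eq:xy}.

\begin{lemma}\label{lem:integral}
  The conditions $a\in\Ufr(\OK)$, $\dfr(x,y)\mid\ffr(x)$ and $\dfr(x,y)\mid\ffr(y)$ are equivalent.
\end{lemma}

\begin{proof}
  We show that each is equivalent to
  \begin{equation}\label{eq:integral}
    \max\{v_\pfr(a_1),v_\pfr(a_2)\}\ge0\quad\text{for all $\pfr$.}
  \end{equation}
  Over $\OK$, the sections $p_i$ are disjoint, and the line $Y_3=0$ contains $p_1,p_2$ and misses $p_3,p_4$. Its pullback to $\Xfr$ is therefore the sum of the closure of $A_{12}$ and the two exceptional divisors defined by $(Y_2,Y_3)$ and $(Y_1,Y_3)$. Write $a=(z_1:z_2:z_3)$, where the valuations $n_i=v_\pfr(z_i)$ have minimum $0$. Then the section given by $a$ meets the closure of $A_{12}$ above $\pfr$ with multiplicity
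  \[
    n_3-\min\{n_2,n_3\}-\min\{n_1,n_3\}.
  \]
  As some $n_i$ is $0$, this vanishes exactly when $n_3\le\max\{n_1,n_2\}$, which is \eqref{eq:integral} at $\pfr$.

  Next, consider $\ffr(x)\dfr(x,y)^{-1}=a_1a_2\,\cfr(\xb)^{-2}\cfr(\yb)$. If $a_1$ and $a_2$ are both $\pfr$-integral, so is this ideal. Otherwise, $\cfr(\xb)$ and $\cfr(\yb)$ both have valuation $\min_iv_\pfr(a_i)$, and the ideal has valuation $\max_iv_\pfr(a_i)$. Thus it is integral if and only if \eqref{eq:integral} holds. Finally, $a_i\mapsto1-a_i$ exchanges $x$ and $y$ and preserves \eqref{eq:integral}.
\end{proof}

\begin{lemma}\label{lem:height}
  The height of $a$ is $H(x,y)$.
\end{lemma}

\begin{proof}
  We have $P(a_1,a_2,1)=\beta_P(\xb,\yb)$. By \eqref{eq:gcd}, these numbers generate $\cfr(\xb)\cfr(\yb)$, so the finite places contribute $\N(\cfr(\xb)\cfr(\yb))^{-1}$.
\end{proof}

\section{Counting in the fibers}\label{sec:fibers}

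We first prove a lattice point estimate (Section~\ref{sec:grids}). It allows us to count the points $y$ for a given $x$ (Section~\ref{sec:moebius}), and this in turn gives some crude bounds for divisor functions (Section~\ref{sec:moments}).

\subsection{Lattice points in hyperbolic regions}\label{sec:grids}

By a \emph{grid} we mean a set $\Lambda=\zeta_0+\xi\afr$, where $\zeta_0\in K_\infty$, $\xi\in K_\infty^\times$, and $\afr$ is a nonzero fractional ideal. Its covolume is $N(\xi)\N\afr$.

\begin{lemma}\label{lem:cells}
  Let $\Lambda$ be a grid of covolume $A$. Its points have mutual distances $\gg A^{1/d}$, and $K_\infty$ has a partition into cells of $\nu$-measure $A$ and diameter $\ll A^{1/d}$, each containing one point of $\Lambda$.
\end{lemma}

\begin{proof}
  A nonzero $\zeta\in\xi\afr$ satisfies $N(\zeta)\ge A$, so its length is $\gg A^{1/d}$. Choose a basis of $\xi\afr$ whose lengths have product $\ll A$. Then each length is $\ll A^{1/d}$, and we take the translates of the half-open parallelepiped that this basis spans.
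\end{proof}

\begin{lemma}\label{lem:hyperbolic}
  For $v\mid\infty$, let $b_v\colon K_v\to\RR_{>0}$ satisfy $b_v(\zeta)\gg1$ and $b_v(\zeta)=|\zeta|+O(1)$. Let $\Lambda$ be a grid of covolume $A$, and let $R=e^s$ with $s\in\RR$. The number of $\zeta\in\Lambda$ with $\prod_{v\mid\infty}b_v(\zeta_v)^{d_v}\le R$ is
  \[
    \frac RA\bigl(\kappa\Psi(s)+O(\br s^{q-1})\bigr)+O\bigl(\br s^q(1+R/A)^{1-1/d}\bigr).
  \]
  In particular, it is $\ll\br s^q(1+R/A)$.
\end{lemma}

\begin{proof}
  Fix a place $v_0\mid\infty$. For $k=(k_v)_{v\ne v_0}\in\ZZ_{\ge0}^q$, let $n_k$ count those of our points that satisfy
  \[
    e^{k_v}\le\max\{1,|\zeta_v|_v\}<e^{k_v+1}\qquad(v\ne v_0),
  \]
  and put $k_{v_0}=s-\sum_{v\ne v_0}k_v$. Since $b_v(\zeta_v)\asymp\max\{1,|\zeta_v|\}$, these points have $\max\{1,|\zeta_{v_0}|_{v_0}\}\ll e^{k_{v_0}}$. Hence we need only consider the $k$ with $k_{v_0}\ge-C$. For these, we claim that
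  \begin{equation}\label{eq:piece}
    n_k=\frac RA\bigl(\kappa+O(\epsilon_k)\bigr)+O\bigl((1+R/A)^{1-1/d}\bigr),
    \qquad\epsilon_k=\sum_{v\mid\infty}e^{-k_v/2}.
  \end{equation}

  The substitution $\zeta_v=e^{k_v/d_v}\xi_v$ turns $\Lambda$ into a grid of covolume $\delta^d:=A/R$ and moves the points counted by $n_k$ into a fixed bounded set. So $n_k\ll1+R/A$ by Lemma~\ref{lem:cells}, which proves \eqref{eq:piece} unless $\epsilon_k+\delta$ is smaller than a constant of our choice. In the latter case, all $k_v$ are positive, so the conditions at $v\ne v_0$ read $1\le|\xi_v|_v<e$. Moreover, for bounded $\xi$,
  \[
    \prod_{v\mid\infty}b_v(\zeta_v)^{d_v}=R\prod_{v\mid\infty}\bigl(|\xi_v|+O(\epsilon_k)\bigr)^{d_v}
    =R\bigl(N(\xi)+O(\epsilon_k)\bigr).
  \]
  The cells of the new grid have diameter $\ll\delta$. Hence the union of the cells of the points counted by $n_k$ contains $Z(-r)$ and is contained in $Z(r)$ for some $r\ll\epsilon_k+\delta$, where
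  \[
    Z(r)=\{\xi\in K_\infty: e^{-r}\le|\xi_v|_v\le e^{1+r}\text{ for }v\ne v_0,\ N(\xi)\le1+r\}.
  \]
  Integrating over $\xi_{v_0}$ first, we find $\nu(Z(\pm r))=\kappa(1\pm r)(1\pm2r)^q$. This proves \eqref{eq:piece}.

  It remains to sum over all $k$ with $\sum_{v\ne v_0}k_v\le s+C$. There are $\Psi(s)+O(\br s^{q-1})$ of them, and $\sum_k\epsilon_k\ll\br s^{q-1}$. Indeed, for $q\ge1$, each value of each $k_v$ (including $k_{v_0}$) occurs $\ll\br s^{q-1}$ times. For $q=0$, the sum is empty if $s<-C$ and equals $e^{-s/2}$ otherwise.
\end{proof}

\subsection{M\"obius inversion}\label{sec:moebius}

For $x\in\PP^1(K)$, $\dfr\in\IK$ and any $B>0$, let
\[
  n(x,\dfr;B)=|\{y\in\PP^1(K)\setminus\{x\}:\dfr(x,y)=\dfr,\ H(x,y)\le B\}|.
\]

\begin{prop}\label{prop:fiber}
  Suppose that $h(x)^2\ll B$, and let $s=\log(B/\N\dfr)$. Then
  \begin{equation}\label{eq:fiber_bound}
    n(x,\dfr;B)\ll\br s^q\frac B{h(x)^2}
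  \end{equation}
  and
  \begin{align*}
    \frac{h(x)^2}B\,n(x,\dfr;B)={}&\kappa\,\theta_-(\dfr)\Psi(s)+O\bigl(\theta_+(\dfr)\br s^{q-1}\bigr)\\
    &+O\bigl(\br s^q\min\{1,\tau(\dfr)(h(x)^2/B)^{1/d}\}\bigr).
  \end{align*}
\end{prop}

\begin{proof}
  Let $\cfr=\cfr(\xb)$. Since $1\in\cfr\cfr^{-1}$, there is an $\xb'$ with entries in $\cfr^{-1}$ and $\det(\xb,\xb')=1$. Every $y\ne x$ has a unique representative $\yb=\xb'+z\xb$ with $z\in K$. We have
  \[
    \dfr(x,y)^{-1}=\cfr\,\cfr(\yb)=\OK+z\cfr^2.
  \]
  Here one inclusion follows from $\cfr(\yb)\subset\cfr^{-1}+z\cfr$, and the other from $1=\det(\xb,\yb)$ and $z=\det(\yb,\xb')$. For $\kfr\mid\dfr$, therefore, $\dfr(x,y)$ divides $\dfr\kfr^{-1}$ if and only if $z\in\kfr\dfr^{-1}\cfr^{-2}$. With $R=B/\N\dfr$, M\"obius inversion gives
  \begin{equation}\label{eq:moebius}
    n(x,\dfr;B)=\sum_{\kfr\mid\dfr}\mu(\kfr)\,
    \Bigl|\Bigl\{z\in\kfr\dfr^{-1}\cfr^{-2}:\prod_{v\mid\infty}\|\xb,\xb'+z\xb\|_v^{d_v}\le R\Bigr\}\Bigr|,
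  \end{equation}
  and the term $\kfr=\OK$ alone is an upper bound.

  In $K_v^2$, write $\xb'=\xb_v''+z_v\xb$ with $\xb_v''$ orthogonal to $\xb$, so that $|\xb|\,|\xb_v''|=1$. Put $\xi_v=\|\xb,\xb\|_v$, and regard $\|\xb,\xb'+z\xb\|_v$ as a function $b_v$ of $\zeta_v=\xi_v(z+z_v)\in K_v$. By \eqref{eq:norm} and the triangle inequality,
  \[
    b_v(\zeta_v)\gg1,\qquad\bigl|b_v(\zeta_v)-|\zeta_v|\bigr|\le\|\xb,\xb_v''\|_v\ll1,
  \]
  uniformly in $x$. As $N(\xi)=h(x)^2\N\cfr^2$, the point $\zeta$ runs through a grid whose covolume $A$ satisfies $R/A=B/(h(x)^2\N\kfr)$.

  Now Lemma~\ref{lem:hyperbolic} gives \eqref{eq:fiber_bound}. Applied to every term of \eqref{eq:moebius}, it gives the asymptotic formula with the second entry of the minimum. With the first entry, the formula follows from \eqref{eq:fiber_bound}.
\end{proof}

\subsection{Moments of the divisor function}\label{sec:moments}

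Let $c=2^{12}+2q+4$. We call $x\in M$ \emph{balanced} if
\[
  \N\lfr_i(x)\ge\frac{h(x)}{(\log(3+h(x)))^c}\qquad(i=1,2,3).
\]

\begin{lemma}\label{lem:moments}
  For $\lambda\ge1$, we have
  \[
    \sums{x\in M\\\log h(x)\le\lambda}\frac{\tau(\ffr(x))^2}{h(x)^2}\ll\lambda^c,\qquad
    \sums{x\in M\\\text{not balanced}}\frac{\tau(\ffr(x))^2}{h(x)^2}\ll1.
  \]
\end{lemma}

\begin{proof}
  Let $T\ge3$, and consider the $x\in M$ with $h(x)\le T$. By \eqref{eq:heights} and \eqref{eq:fiber_bound}, every value $\nfr$ of $\lfr_i(x)$ has norm $\ll T$ and occurs at most $n(x^{(i)},\nfr;CT)\ll T(\log T)^q$ times. Hence $\ll T^2(\log T)^{q-c}$ of these $x$ are not balanced, and \eqref{eq:tau} gives
  \[
    \sum_{h(x)\le T}\tau(\ffr(x))^4\le\sum_{i=1}^3\sum_{h(x)\le T}\tau(\lfr_i(x))^{12}\ll T^2(\log T)^{2^{12}+q}.
  \]
  By the Cauchy--Schwarz inequality, the sum of $\tau(\ffr(x))^2$ over those that are not balanced is $\ll T^2(\log T)^{-2}$. Both claims follow by dyadic summation.
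\end{proof}

\section{The divisor sum}\label{sec:divisor}

To sum Proposition~\ref{prop:fiber} over $x$ and $\dfr\mid\ffr(x)$, we must evaluate
\[
  S_\pm(G;\lambda)=\sums{x\in M\\\log h(x)\le\lambda}\frac1{h(x)^2}\sum_{\dfr\mid\ffr(x)}\theta_\pm(\dfr)\,G(\log\N\dfr).
\]
Throughout this section, $\lambda$ is sufficiently large, so that $\log\N\dfr\le4\lambda$ by \eqref{eq:heights}. For $G\colon[0,4\lambda]\to\RR$ of bounded variation, let $\|G\|$ be the sum of $\sup|G|$ and the total variation. Define
\[
  \Phi(w)=\prod_{v\mid\infty}\frac1{\max_{P\in\Ps}|P(w_v,w_v-1,0)|_v}\quad(w\in K_\infty),\qquad
  \omega_\infty=\int_{K_\infty}\Phi\ddd\nu.
\]
The integral converges because \eqref{eq:norm} gives
\begin{equation}\label{eq:Phi}
  \max_{P\in\Ps}|P(w_v,w_v-1,0)|\asymp\max\{1,|w_v|\}^2.
\end{equation}

\begin{prop}\label{prop:divisor}
  There are constants $\Theta_\pm$, with $\Theta_-=\prod_{\pfr}\omega_{H,\pfr}(X)$, such that
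  \[
    S_\pm(G;\lambda)=\omega_\infty\rho_K^4\Theta_\pm\int_{0\le u_1,u_2,u_3\le t\le\lambda}G(u_1+u_2+u_3)\ddd\ub\ddd t
    +O(\|G\|\lambda^3\log\lambda).
  \]
\end{prop}

We prove this in Section~\ref{sec:switch}, after two lemmas.

\subsection{Summation over points}

\begin{lemma}\label{lem:riemann}
  Let $\mfr_1,\mfr_2,\nfr\in\IK$ be pairwise coprime, and let $Q=\N(\mfr_1\mfr_2)$. Let $W$ be the set of $x\in M$ with $\mfr_1\mid\lfr_1(x)$, $\mfr_2\mid\lfr_2(x)$ and $\lfr_3(x)=\nfr$. For all $Y>0$,
  \begin{equation}\label{eq:W_bound}
    \sums{x\in W\\h(x)\ge Y}\frac1{h(x)^2}\ll\frac1{\N\nfr}\left(\frac1Q+\frac1Y\right).
  \end{equation}
  If $Q\le\N\nfr$, then
  \begin{equation}\label{eq:W}
    \sum_{x\in W}\frac1{h(x)^2}=\frac{\omega_\infty\theta_-(\nfr)+O\bigl(\tau(\nfr)(Q/\N\nfr)^{1/d}\bigr)}{Q\,\N\nfr}.
  \end{equation}
\end{lemma}

\begin{proof}
  We begin by summing $\Phi$ over an arbitrary grid $\Lambda$ of covolume $A$. By \eqref{eq:Phi}, we have $\Phi\ll1$, and Lemma~\ref{lem:hyperbolic} with $b_v=\max\{1,|\cdot|\}$ shows that $\ll R^{1/2}(1+R/A)$ points $w\in\Lambda$ satisfy $\Phi(w)\ge R^{-2}$. Dyadic summation yields
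  \begin{equation}\label{eq:tail}
    \sums{w\in\Lambda\\\Phi(w)\le R^{-2}}\Phi(w)\ll\frac1A+\min\left\{1,\frac1R\right\}\qquad(R>0).
  \end{equation}
  Furthermore,
  \begin{equation}\label{eq:riemann}
    \sum_{w\in\Lambda}\Phi(w)=\frac{\omega_\infty}A+O(1+A^{1/d-1}).
  \end{equation}
  For $A>1$, this follows from \eqref{eq:tail} as $R\to0$. For $A\le1$, let $w,w'$ lie in the same cell of Lemma~\ref{lem:cells}. The polynomials in \eqref{eq:Phi} have degree at most $2$, so their values at $w_v$ and $w_v'$ differ by $O(A^{1/d}\max\{1,|w_v|\})$. Thus $\Phi(w)=\Phi(w')(1+O(A^{1/d}))$, and integrating over $w'$ gives \eqref{eq:riemann}.

  Now represent $x\in M$ by $\xb=(w,w-1)$ with $w\in K\setminus\{0,1\}$. Then $\lfr_3(x)^{-1}=\cfr(\xb)=\OK+w\OK$. If $\lfr_3(x)=\nfr$, then
  \[
    \lfr_1(x)=w\nfr,\qquad\lfr_2(x)=(w-1)\nfr,\qquad h(x)^{-2}=\Phi(w)/\N\nfr^2.
  \]
  For $\kfr\mid\nfr$, the Chinese remainder theorem shows that
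  \[
    \Lambda_{\kfr}=\{w\in\kfr\mfr_1\nfr^{-1}: w-1\in\mfr_2\nfr^{-1}\}
  \]
  is a coset of $\kfr\mfr_1\mfr_2\nfr^{-1}$, hence a grid of covolume $Q\N\kfr/\N\nfr$. The points of $W$ have $w\in\Lambda_{\OK}$, so \eqref{eq:tail} with $R=Y/\N\nfr$ gives \eqref{eq:W_bound}. Since $\lfr_3(x)\mid\nfr\kfr^{-1}$ means $w\in\kfr\nfr^{-1}$, M\"obius inversion gives
  \[
    \sum_{x\in W}\frac1{h(x)^2}=\frac1{\N\nfr^2}\sum_{\kfr\mid\nfr}\mu(\kfr)\sum_{w\in\Lambda_{\kfr}\setminus\{0,1\}}\Phi(w).
  \]
  If $Q\le\N\nfr$, the inner sum is $\omega_\infty\N\nfr/(Q\N\kfr)+O((\N\nfr/Q)^{1-1/d})$ by \eqref{eq:riemann}, and \eqref{eq:W} follows.
\end{proof}

\subsection{Summation over ideals}

For $\mfrb=(\mfr_1,\dots,\mfr_4)\in\IK^4$, we write $\N\mfrb=\N(\mfr_1\cdots\mfr_4)$ and $\sv(\mfrb)=(\log\N\mfr_1,\dots,\log\N\mfr_4)$. Divisibility of such tuples is meant componentwise.

\begin{lemma}\label{lem:ideals}
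  Let $f(\mfrb)=\sum_{\kfrb\mid\mfrb}g(\kfrb)$, where $\sum_{\kfrb}|g(\kfrb)|\N\kfrb^{-2/3}\ll1$. For every convex set $\Pi\subset[0,2\lambda]^4$, we have
  \[
    \sum_{\sv(\mfrb)\in\Pi}\frac{f(\mfrb)}{\N\mfrb}
    =\rho_K^4\vol(\Pi)\sum_{\kfrb\in\IK^4}\frac{g(\kfrb)}{\N\kfrb}+O(\lambda^3).
  \]
\end{lemma}

\begin{proof}
  First let $f=1$. Lines meet $\Pi$ in intervals, so \eqref{eq:ideals} allows us to replace the four sums by integrals one at a time, each time with an error $O(\lambda^3)$. In general, we fix $\kfrb$ and apply this case to the convex set $(\Pi-\sv(\kfrb))\cap\RR_{\ge0}^4$, whose volume is $\vol(\Pi)+O(\lambda^3\log\N\kfrb)$. Then we multiply by $g(\kfrb)/\N\kfrb$ and sum over $\kfrb$.
\end{proof}

\subsection{Complementary divisors}\label{sec:switch}

\begin{proof}[Proof of Proposition~\ref{prop:divisor}]
  By partial summation, it suffices to treat the indicator function $G$ of $[0,\sigma]$, uniformly in $\sigma$. Let $\theta=\theta_\pm$, and write $\theta(\afr)=\sum_{\efr\mid\afr}\gamma(\efr)$, so that $|\gamma(\efr)|\le1/\N\efr$. We abbreviate $\lfr_i=\lfr_i(x)$.

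  \emph{Step 1: Changing variables.} Factor $\dfr=\dfr_1\dfr_2\dfr_3$ with $\dfr_i\mid\lfr_i$. For $i=1,2$, expand $\theta(\dfr_i)$ as a sum over $\efr_i\mid\dfr_i$. For fixed $\efr_i$, the map $\dfr_i\mapsto\dfr_i'=\efr_i\lfr_i\dfr_i^{-1}$ is an involution of the set of $\dfr_i$ with $\efr_i\mid\dfr_i\mid\lfr_i$. Let $J$ be the set of $i\in\{1,2\}$ with $\N\dfr_i'<\N\dfr_i$. Put
  \[
    \mfr_i=\dfr_i'\quad(i\in J),\qquad\mfr_i=\dfr_i\quad(i\in\{1,2,3\}\setminus J),\qquad\mfr_4=\lfr_3\dfr_3^{-1}.
  \]
  Then $S_\pm(G;\lambda)=\sum_{J\subset\{1,2\}}S_J$, where $S_J$ is the sum of the weights
  \[
    \gamma(\efr_1)\gamma(\efr_2)\theta(\mfr_3)h(x)^{-2}
  \]
  over all $(x,\mfrb,\efr_1,\efr_2)$ that satisfy
  \begin{equation}\label{eq:div}
    \efr_1\mid\mfr_1\mid\lfr_1,\qquad\efr_2\mid\mfr_2\mid\lfr_2,\qquad\mfr_3\mfr_4=\lfr_3
  \end{equation}
  and
  \begin{equation}\label{eq:size}
    \log h(x)\le\lambda,\qquad\log\N\dfr\le\sigma,\qquad\N\mfr_i^2\le\N(\efr_i\lfr_i)\quad(i=1,2).
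  \end{equation}
  Here the last inequality is strict for $i\in J$, and $\dfr$ is recovered from the new variables by the involutions.

  \emph{Step 2: Approximating the conditions.} Fix $J$. Write $\sv=\sv(\mfrb)$ and $E=\N(\efr_1\efr_2)$, and introduce the linear forms
  \[
    t=s_3+s_4,\qquad u_i=t-s_i\quad(i\in J),\qquad u_i=s_i\quad(i\in\{1,2,3\}\setminus J).
  \]
  We compare \eqref{eq:size} with the polytopes
  \[
    \Pi_J(r)=\left\{\sv\in\RR_{\ge0}^4:\
    \begin{aligned}&t\le\lambda+r,\quad u_1+u_2+u_3\le\sigma+r,\\&2s_1\le t+r,\quad2s_2\le t+r\end{aligned}\right\}
  \]
  for $|r|\le\eta:=C\log\lambda$. Both \eqref{eq:size} and $\sv\in\Pi_J(\eta)$ imply $t=\log\N\lfr_3\le2\lambda$, so we only consider tuples with \eqref{eq:div} and $t\le2\lambda$. Call such a tuple \emph{regular} if $x$ is balanced and $E\le\lambda^c$.

  For fixed $x$, the sum of $\theta(\mfr_3)$ over all solutions of \eqref{eq:div} is at most $\tau(\ffr(x))^2$. If $x$ is balanced, then $t\le2\lambda$ forces $\log h(x)\ll\lambda$. By Lemma~\ref{lem:moments}, the absolute weights of all irregular tuples therefore add up to at most
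  \[
    \sum_{x\text{ not balanced}}\frac{\tau(\ffr(x))^2}{h(x)^2}
    +\lambda^{-c}\sum_{\log h(x)\ll\lambda}\frac{\tau(\ffr(x))^2}{h(x)^2}\ll1.
  \]
  For a regular tuple, \eqref{eq:heights} shows that $\log h(x)$ and all $\log\N\lfr_i$ are $t+O(\log\lambda)$, and hence $\log\N\dfr_i=u_i+O(\log\lambda)$. So if $C$ is large enough, then $\sv\in\Pi_J(-\eta)$ implies \eqref{eq:size}, and \eqref{eq:size} implies $\sv\in\Pi_J(\eta)$.

  Consider the tuples with \eqref{eq:size} and $\sv\in\Pi_J(\eta)\setminus\Pi_J(-\eta)$. By \eqref{eq:size} and \eqref{eq:heights}, they have $h(x)\gg\N(\mfr_1\mfr_2)E^{-1/2}$. For fixed $\mfrb,\efr_1,\efr_2$, the sum of $h(x)^{-2}$ is thus $\ll E^{1/2}/\N\mfrb$ by \eqref{eq:W_bound}. Since $|\gamma(\efr_1)\gamma(\efr_2)|\le1/E$ and $\theta(\mfr_3)\le\sum_{\kfr\mid\mfr_3}\N\kfr^{-1/2}$, their total absolute weight is
  \[
    \ll\sum_{\sv(\mfrb)\in\Pi_J(\eta)\setminus\Pi_J(-\eta)}\frac1{\N\mfrb}\sum_{\kfrb\mid\mfrb}\N\kfrb^{-1/2}
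    \ll\lambda^3\eta.
  \]
  Here we applied Lemma~\ref{lem:ideals} to both polytopes and used
  \begin{equation}\label{eq:volume}
    \vol(\Pi_J(\pm\eta))=\vol(\Pi_J(0))+O(\lambda^3\eta),
  \end{equation}
  which holds since they differ only within four slabs of width $O(\eta)$ in $[0,2\lambda]^4$. Altogether, replacing \eqref{eq:size} by $\sv\in\Pi_J(-\eta)$ changes $S_J$ by $O(\lambda^3\eta)$.

  \emph{Step 3: Summation.} The new condition involves neither $\efr_1,\efr_2$ nor $x$. Summing over $\efr_1,\efr_2$ gives $\theta(\mfr_1)\theta(\mfr_2)$. The sum over $x$ is empty unless $\mfr_1,\mfr_2,\mfr_3\mfr_4$ are pairwise coprime. In that case it is given by \eqref{eq:W} with $\nfr=\mfr_3\mfr_4$, since $Q/\N\nfr=e^{s_1+s_2-t}\le e^{-\eta}$. By \eqref{eq:tau}, the error terms contribute
  \[
    \ll e^{-\eta/d}\Biggl(\sum_{\N\afr\le e^{\lambda}}\frac{\tau(\afr)^2}{\N\afr}\Biggr)^4\ll\lambda^{16-C/d}\ll1
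  \]
  for $C\ge16d$. Hence
  \[
    S_J=\omega_\infty\sum_{\sv(\mfrb)\in\Pi_J(-\eta)}\frac{f(\mfrb)}{\N\mfrb}+O(\lambda^3\eta),
  \]
  where $f(\mfrb)=\theta(\mfr_1\mfr_2\mfr_3)\theta_-(\mfr_3\mfr_4)$ in the coprime case, and $f(\mfrb)=0$ otherwise.

  The function $f$ is multiplicative, and so is the function $g$ defined by $f(\mfrb)=\sum_{\kfrb\mid\mfrb}g(\kfrb)$. Let $p=\N\pfr$. On tuples of powers of $\pfr$, both functions are uniformly bounded, and on the four such tuples of norm $p$ we have $g=f-1\ll1/p$. So the Euler factors of $\sum|g(\kfrb)|\N\kfrb^{-2/3}$ are $1+O(p^{-4/3})$. Lemma~\ref{lem:ideals} and \eqref{eq:volume} now give
  \[
    S_J=\omega_\infty\rho_K^4\Theta_\pm\vol(\Pi_J(0))+O(\lambda^3\log\lambda),
  \]
  where
  \[
    \Theta_\pm=\sum_{\kfrb}\frac{g(\kfrb)}{\N\kfrb}
    =\prod_{\pfr}\left(1-\frac1p\right)^4\sum_{j_1,\dots,j_4\ge0}\frac{f(\pfr^{j_1},\dots,\pfr^{j_4})}{p^{j_1+\dots+j_4}}.
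  \]
  For $\theta=\theta_-$, the last sum is $1+4/p$. Indeed, for each $i\in\{1,2,4\}$, the terms where only $j_i$ is positive contribute $(1-1/p)/(p-1)=1/p$, and the terms with $j_3>0$ contribute $(1-1/p)^2p/(p-1)^2=1/p$.

  Finally, the map $\sv\mapsto(\ub,t)$ has determinant $\pm1$. It sends $\Pi_J(0)$ onto the part of
  \[
    \{(\ub,t):0\le u_1,u_2,u_3\le t\le\lambda,\ u_1+u_2+u_3\le\sigma\}
  \]
  where $u_i\ge t/2$ for $i\in J$ and $u_i\le t/2$ for $i\in\{1,2\}\setminus J$. Summing over $J$ completes the proof.
\end{proof}

\section{Estimation of the main contribution}\label{sec:main}

We now insert the count in the fibers into the divisor sum, and then bring the resulting constant into the form stated in the Theorem.

\subsection{Summation over the fibers}

Let
\[
  I=\int_{0\le u_1,u_2,u_3\le t\le1/2}\Psi(1-u_1-u_2-u_3)\ddd\ub\ddd t.
\]

\begin{prop}\label{prop:total}
  For sufficiently large $B$ and $L=\log B$, we have
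  \[
    N_{\Ufr,V,H}(B)=2I\kappa\omega_\infty\rho_K^4\Theta_-BL^{4+q}+O(BL^{3+q}\log L).
  \]
\end{prop}

\begin{proof}
  Let $T=CB^{1/2}$ and $\lambda=\log T=L/2+O(1)$. By \eqref{eq:heights}, every pair counted in Proposition~\ref{prop:param} has $h(x)\le T$ or $h(y)\le T$. So $N_{\Ufr,V,H}(B)=N_1+N_2-N_{12}$, where the three terms count the pairs that satisfy the first, the second, and both of these inequalities.

  To control the errors, we note that
  \[
    \Es:=\sums{x\in M\\h(x)\le T}\frac{\tau(\ffr(x))}{h(x)^2}
    \min\Bigl\{1,\tau(\ffr(x))\Bigl(\frac{h(x)}T\Bigr)^{1/d}\Bigr\}\ll L^3\log L.
  \]
  Indeed, the $x$ with $\log h(x)\le\lambda':=\lambda-cd\log\lambda$ contribute $O(1)$ by Lemma~\ref{lem:moments}. Since $\theta_+\ge1$, the others contribute at most $S_+(1;\lambda)-S_+(1;\lambda')$, which is $\ll\lambda^3\log\lambda$ by Proposition~\ref{prop:divisor}.

  The pairs counted by $N_{12}$ have $H(x,y)\ll Th(x)$. The minimum in $\Es$ is at least $h(x)/T$, so \eqref{eq:fiber_bound} gives
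  \[
    N_{12}\ll L^q\sums{x\in M\\h(x)\le T}\tau(\ffr(x))\frac T{h(x)}\ll BL^q\Es.
  \]
  Next,
  \[
    N_1=\sums{x\in M\\h(x)\le T}\Biggl(\sum_{\dfr\mid\ffr(x)}n(x,\dfr;B)+O(1)\Biggr).
  \]
  The terms $O(1)$ account for the three points $y\notin M$, and their sum is $\ll B\Es$ as before. Proposition~\ref{prop:fiber} yields
  \[
    N_1=\kappa B\,S_-(G_1;\lambda)+O\bigl(B\,S_+(G_2;\lambda)+BL^q\Es\bigr)
  \]
  with $G_1(u)=\Psi(L-u)$ and $G_2(u)=\br{L-u}^{q-1}$. We have $\|G_1\|,\|G_2\|\ll L^q$ and $\int_0^{4\lambda}G_2(u)\ddd u\ll L^q\log L$. Thus Proposition~\ref{prop:divisor} gives $S_+(G_2;\lambda)\ll L^{3+q}\log L$. After replacing $\lambda$ by $L/2$ in the integral and rescaling by $L$, it also gives
  \[
    S_-(G_1;\lambda)=I\omega_\infty\rho_K^4\Theta_-L^{4+q}+O(L^{3+q}\log L).
  \]

  By the last statement of Proposition~\ref{prop:param}, $N_2$ is the number $N_1$ for the transposed forms $\beta_P(\yb,\xb)$. These satisfy \eqref{eq:norm}, which is all that we used about the bilinear forms, and they define the same $h$ and $\Phi$. Hence $N_2$ satisfies the same asymptotic formula as $N_1$.
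\end{proof}

\subsection{The leading constant}

\begin{lemma}\label{lem:alpha}
  We have $2I=\alpha(X)$.
\end{lemma}

\begin{proof}
  In the definition of $\alpha(X)$, substitute
  \[
    (t_1,t_2,t_3,t_4)=(u_1,\ u_2,\ 1-t-u_3,\ t-u_3),
  \]
  with Jacobian of absolute value $2$. The integrand becomes $(1-u_1-u_2-u_3)^q$, and the ten inequalities become $u_1+u_2+u_3\le1$ and $0\le u_i\le\min\{t,1-t\}$ for $i=1,2,3$. The ranges $t\le1/2$ and $t\ge1/2$ therefore contribute $I$ each.
\end{proof}

\begin{remark*}
  For $q=0$, we get
  \[
    2I=2\int_0^{1/2}t^3\ddd t-2\int_{1/3}^{1/2}\frac{(3t-1)^3}6\ddd t=\frac{17}{576},
  \]
  in agreement with the value of $\alpha(X)$ given in \cite{BD25}.
\end{remark*}

\begin{lemma}\label{lem:omega}
  We have $\kappa\omega_\infty=|\Delta_K|^{-1}\prod_{v\mid\infty}\omega_{H,v}(X)$.
\end{lemma}

\begin{proof}
  Let $m_v(w)=\max_{P\in\Ps}|P(w,w-1,0)|_v$ and $I_v=\int_{K_v}m_v(w)^{-1}\ddd w$, with respect to Lebesgue measure. By the definitions of $\kappa$ and $\nu$,
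  \[
    \kappa\omega_\infty=\frac{2^{r_1}(4\pi)^{r_2}}{|\Delta_K|}\prod_{v\mid\infty}I_v.
  \]
  The substitution $\yb=z\cdot(w,w-1)$ shows that the volume in the definition of $\omega_{H,v}(X)$ is
  \[
    \int_{K_v}\int_{|z|_v^2\le1/m_v(w)}|z|_v\ddd z\ddd w=
    \begin{cases}I_v&\text{for real $v$,}\\\pi I_v/2&\text{for complex $v$.}\end{cases}
  \]
  So $\omega_{H,v}(X)$ is $2I_v$ or $4\pi I_v$, respectively.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of the Theorem]
  Lemmas~\ref{lem:alpha} and~\ref{lem:omega} and the value of $\Theta_-$ in Proposition~\ref{prop:divisor} show that the constant in Proposition~\ref{prop:total} is $c_{X,H}$. This proves the Theorem for large $B$. Since $N_{\Ufr,V,H}(B)$ is nondecreasing, the remaining $B\ge3$ are covered by enlarging the implied constant.
\end{proof}

\end{document}
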